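# A short proof of Payne's nodal property for convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun recently proved that the nodal set of every second Dirichlet eigenfunction of a bounded convex domain in $\mathbb R^n$ reaches the boundary. We give a short proof that works directly on the given, possibly nonsmooth, domain. A pointwise div–curl inequality replaces the approximation of the domain and the smooth boundary regularity theory. Classical log-concavity of the ground state replaces the Andrews–Clutterbuck estimate.

## 1. Introduction

Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of a bounded domain $\Omega$. For an eigenfunction $u$, put $Z(u)=\{x\in\Omega:u(x)=0\}$.

**Theorem (Sun [S]).** *Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a nonempty bounded open convex set. If $0\ne u\in H_0^1(\Omega)$ is a real weak solution of $-\Delta u=\lambda_2u$, then $\overline{Z(u)}\cap\partial\Omega\ne\varnothing$.*

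Neither smoothness of $\partial\Omega$ nor simplicity of $\lambda_2$ is assumed.

### Previous results

The question goes back to Payne [P]. Melas [M] settled it for smooth convex planar domains, and Alessandrini [A] for all convex planar domains. Jerison [J] treated long thin convex domains in higher dimensions. Without convexity the statement can fail [HHN, K]. A recent preprint of Chen, Long and Zhang [CLZ2] treats simply connected planar domains by two-dimensional methods.

To my knowledge, [S] contains the only previous proof of the theorem in all dimensions. Sun uses as test functions the components of
$$v=\phi\,\nabla(u/\phi),$$
where $\phi$ is the ground state. Most of that proof (Sections 2 and 3 of [S]) is spent showing that these components lie in $H_0^1(\Omega)$ and have negative total shifted energy. It proceeds as follows.

1. Exhaust $\Omega$ by smooth convex domains, and prove convergence of their first eigenvalues and ground states.
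2. Solve a Poisson problem on each of these domains, and prove convergence of the solutions to $u$.
3. Prove two integral identities, using smoothness up to the boundary and Hopf's lemma.
4. Apply the quantitative log-concavity theorem from Andrews and Clutterbuck's proof of the fundamental gap conjecture [AC].
5. Pass to the limit by weak compactness.

### What is new

The proof below needs none of these five steps. The new observation is that the divergence and curl of $v$ give the scalar and wedge products of $v$ with $\nabla\log\phi$. Hence a Hardy-type inequality holds *pointwise*:
$$|v|^2\,|\nabla\log\phi|^2\le 2n|Dv|^2+C.$$
With this inequality, one integration by parts against a compactly supported function gives both $v\in H_0^1$ and the energy bound. Strictness comes from the second-derivative test at one point.

The test field $v$, the identity (2), and the final subtraction of a nodal part of $u$ are taken from [S], and everything needed about them is proved here. A weighted Bochner formula of the same type as (3) is used in [CLZ1] to bound multiplicities.

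### Notation and facts used

Write $\mu=\lambda_1$, $\lambda=\lambda_2$, and
$$Q(g,h)=\int_\Omega(\nabla g\cdot\nabla h-\lambda gh),\qquad Q(h)=Q(h,h).$$
We use the weak maximum principle, the mean value property, and the following textbook facts (see [GT, Chapters 2 and 8]). Dirichlet eigenfunctions are bounded and real-analytic in $\Omega$. The first eigenvalue is simple, with an eigenfunction $\phi>0$ that is orthogonal to $u$. Finally, $Q(h)\ge0$ whenever $h\in H_0^1(\Omega)$ and $\int_\Omega h\phi=0$.

The only other input is the following classical result. The appendix recalls a short proof.

**Log-concavity (Brascamp–Lieb [BL, Theorem 6.1]).** *On a bounded open convex set, $\log\phi$ is concave.*

## 2. Proof of the theorem

Normalize $\sup\phi=1$ and set
$$\psi=\log\phi\le0,\qquad M=-D^2\psi\ge0,\qquad v=(v_1,\dots,v_n)=\nabla u-u\nabla\psi.$$
The equation for $\phi$ reads
$$-\Delta\psi=\mu+|\nabla\psi|^2.\tag{1}$$
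The field $v=\phi\nabla(u/\phi)$ is analytic. It is not identically zero, since $u$ is not a multiple of $\phi$. Hence $v\ne0$ almost everywhere.

We write $|Dv|^2=\sum_{i,j}(\partial_iv_j)^2$. Constants $C$ depend only on $\Omega$ and $u$, and integrals are over $\Omega$.

### Step 1. The field $v$ is bounded, and $\psi\to-\infty$ at $\partial\Omega$

This step is standard. Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Given $x\in\Omega$, let $\ell$ be the distance to a supporting hyperplane at a boundary point nearest to $x$. The function $b=\ell\,(\operatorname{diam}\Omega-\ell)$ satisfies $b\ge0$ and $-\Delta b=2$ in $\Omega$. Since $\Delta u$ and $\Delta\phi$ are bounded, the weak maximum principle gives $|u|,\phi\le Cb$. Evaluating at $x$ shows that $|u|,\phi\le Cd$. In particular, $\psi\to-\infty$ at $\partial\Omega$.

For a harmonic function $h$, the mean value property bounds $|\nabla h|$ at the centre of a ball of radius $r$ by $C/r$ times the mean of $|h|$ over its boundary sphere. Apply this in $\mathbb R^{n+1}$, with centre $(x,0)$ and $r=d(x)/2$, to the harmonic functions $u(y)e^{\sqrt\lambda\,t}$ and $\phi(y)e^{\sqrt\mu\,t}$. The first mean is at most $Cd(x)$, and the second equals $\phi(x)$ by positivity. Thus $|\nabla u|\le C$ and $|\nabla\psi|\le C/d$, so $|v|\le C$.

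### Step 2. Two pointwise computations

Differentiating (1) gives $\Delta\partial_i\psi=-2\nabla\psi\cdot\nabla\partial_i\psi$. Since $\Delta+\lambda$ annihilates $u$ and $\partial_iu$,
$$(\Delta+\lambda)v_i=-2\nabla u\cdot\nabla\partial_i\psi-u\,\Delta\partial_i\psi=2(Mv)_i.\tag{2}$$
Therefore
$$\tfrac12\Delta|v|^2=|Dv|^2+2\,v\cdot Mv-\lambda|v|^2.\tag{3}$$

Next, the definition of $v$ and (1) give
$$v\cdot\nabla\psi=-\operatorname{div}v-(\lambda-\mu)u,\qquad v_j\partial_i\psi-v_i\partial_j\psi=\partial_iv_j-\partial_jv_i.$$
By Lagrange's identity and the Cauchy–Schwarz inequality,
$$|v|^2|\nabla\psi|^2=\big(\operatorname{div}v+(\lambda-\mu)u\big)^2+\sum_{i<j}(\partial_iv_j-\partial_jv_i)^2\le2n|Dv|^2+2(\lambda-\mu)^2u^2.$$
Since $u$ and $v$ are bounded, (1) now yields
$$|v|^2|\nabla\psi|^2\le|v|^2|\Delta\psi|\le2n|Dv|^2+C.\tag{4}$$

### Step 3. Each $v_i$ lies in $H_0^1(\Omega)$, and $\sum_iQ(v_i)<0$

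Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $0<\varepsilon<1/n$ put
$$F=\varepsilon^{-1}|v|^2+\varepsilon\psi,\qquad\chi=\eta(F).$$
By Step 1, $\chi$ has compact support in $\Omega$. Hence
$$\int\chi\,\Delta F=-\int\eta'(F)|\nabla F|^2\le0.$$
Since $\psi\le0$, we have $|v|^2\ge\varepsilon$ wherever $\chi>0$. Using this and (4),
$$\int\chi\,\Delta|v|^2\le\varepsilon^2\int\chi|\Delta\psi|\le\varepsilon\int\chi|v|^2|\Delta\psi|\le2n\varepsilon\int\chi|Dv|^2+C\varepsilon.$$
Substituting (3), we obtain
$$\int\chi\Big((1-n\varepsilon)|Dv|^2+2\,v\cdot Mv\Big)\le\lambda\int|v|^2+C\varepsilon.$$
The integrand on the left is nonnegative. As $\varepsilon\to0$, we have $\chi\to1$ wherever $v\ne0$, hence almost everywhere. Fatou's lemma gives
$$\int|Dv|^2+2\int v\cdot Mv\le\lambda\int|v|^2.\tag{5}$$

Thus $Dv\in L^2$, and then $|v||\nabla\psi|\in L^2$ by (4). By dominated convergence, the functions $\eta(\psi+k)\,v_i\in C_c^\infty(\Omega)$ tend to $v_i$ in $H^1$ as $k\to\infty$. So $v_i\in H_0^1(\Omega)$.

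The function $\psi+|x|^2$ tends to $-\infty$ at $\partial\Omega$, so it has an interior maximum. At that point $M\ge2I$, so $M$ is positive definite on a nonempty open set. Since $v\ne0$ almost everywhere, (5) gives
$$\sum_iQ(v_i)\le-2\int v\cdot Mv<0.\tag{6}$$

### Step 4. Conclusion

Suppose that $\overline{Z(u)}\cap\partial\Omega=\varnothing$. Place the origin in $\Omega$. By compactness, $Z(u)\subset s\Omega$ for some $s\in(0,1)$. The shell $\Omega\setminus s\overline\Omega$ is homeomorphic to $(s,1)\times S^{n-1}$, which is connected because $n\ge2$. After a change of sign, we may therefore assume $u<0$ on the shell.

Then $w=\max(u,0)$ is Lipschitz and compactly supported in $\Omega$. It is nonzero because $u\perp\phi$, so $\int w\phi>0$. The equation for $u$ gives $Q(w)=Q(u,w)=0$. Also $w^2\in C_c^1(\Omega)$, with $\nabla(w^2)=2w\nabla u$ and $wu=w^2$. So the first equality in (2) gives
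$$Q(v_i,w)=-\int w\,(\Delta+\lambda)v_i=\int\operatorname{div}\big(w^2\,\nabla\partial_i\psi\big)=0.$$
Choose $c_i\in\mathbb R$ with $v_i-c_iw\perp\phi$. Then
$$0\le Q(v_i-c_iw)=Q(v_i)\qquad\text{for every }i.$$
This contradicts (6). $\blacksquare$

## Appendix: log-concavity of the ground state

This appendix is included only to show how little the cited input requires, and no novelty is claimed for it. It combines the heat-flow method of [BL] with the familiar envelope method (compare [ALL]).

The Prékopa–Leindler inequality [BL] states that if $f_0,f_1,f\ge0$ are integrable on $\mathbb R^n$ and $f(\frac{x+y}2)\ge\sqrt{f_0(x)f_1(y)}$ for all $x,y$, then $\int f\ge(\int f_0\int f_1)^{1/2}$.

Extend $\phi$ by zero to $\mathbb R^n$. It is continuous by Step 1, which does not use log-concavity. Put
$$g(z)=\max_y\sqrt{\phi(z+y)\phi(z-y)}.$$
Then $g$ is continuous, $\max g=1$, and $g=0$ outside $\Omega$ by convexity.

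Let $P_t$ be the heat semigroup of $\mathbb R^n$. It dominates the Dirichlet heat semigroup of $\Omega$, so $P_t\phi\ge e^{-\mu t}\phi$. The Gaussian kernel is log-concave, so Prékopa–Leindler gives
$$P_tg(z)\ge\sqrt{P_t\phi(z+y)\,P_t\phi(z-y)}\qquad\text{for all }y.$$
Hence $P_tg\ge e^{-\mu t}g$, and so $t^{-1}\langle g,g-P_tg\rangle\le\mu\|g\|_2^2$. Letting $t\to0$ and using Plancherel's theorem and Fatou's lemma, we get $g\in H^1(\mathbb R^n)$ and $\|\nabla g\|_2^2\le\mu\|g\|_2^2$.

The functions $(g-\delta)^+$ have compact support in $\Omega$ and tend to $g$ in $H^1$ as $\delta\downarrow0$. So $g\in H_0^1(\Omega)$, and $g$ minimizes the Rayleigh quotient. Since $\max g=\max\phi$, it follows that $g=\phi$. Thus the continuous function $\log\phi$ is midpoint concave on $\Omega$, hence concave. $\blacksquare$
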